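\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vep}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\dn}[1]{\lVert #1\rVert_{\mathcal D}}
\newcommand{\sn}[1]{\lVert #1\rVert_{*}}

\begin{document}

\title[Lyapunov exponents and the Dirichlet norm]{Lyapunov exponents of non-negative matrices and the Dirichlet norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibabaei expressed the top Lyapunov exponent of an i.i.d.\ product of invertible positive $2\times2$ matrices as a Neumann-type series in an explicit infinite matrix, and showed that finite sections of this matrix compute the exponent in polynomial time. We derive both results from one change of variables in an area integral, which shows that the infinite matrix is a strict contraction for a Dirichlet norm. We also give a short proof of his criterion for non-negative matrices to be simultaneously conjugate to positive ones, by reducing it to linear inequalities in two unknowns.
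\end{abstract}

\maketitle

\section{Introduction}

Fix finitely many invertible non-negative $2\times2$ matrices $\{A_i\}_{i\in I}$ and a probability vector $(w_i)_{i\in I}$. Draw indices $i_1,i_2,\ldots$ independently with this law, and put $B_n=A_{i_n}\cdots A_{i_1}$. The theorem of Furstenberg and Kesten \cite{FK} provides a constant $\lambda$, the \textbf{(top) Lyapunov exponent}, such that for any norm
\[
\frac1n\log\|B_n\|\longrightarrow\lambda\qquad\text{almost surely.}
\]

That theorem does not say how to find $\lambda$. For positive matrices, Pollicott \cite{Pol} gave an algorithm based on Fredholm determinants, which Jurga and Morris \cite{JM} refined. Its cost grows faster than any power of the number of digits required. Finite-rank approximation of a transfer operator is an alternative: Bandtlow and Slipantschuk \cite{BS} proved exponential convergence for such a scheme and applied it to Lyapunov exponents.

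Recently Alibabaei \cite{A} found an explicit infinite matrix $T$ and a vector $\bv$ with
\begin{equation}\label{eq:series}
\lambda=\sum_{n=0}^\infty\big(T^n\bv\big)_0,
\end{equation}
and proved that truncating $T$ gives $\lambda$ to within $\vep$ in $O\big((\log(1/\vep))^3\big)$ arithmetic operations. He also determined which non-negative families can be made positive by a change of basis. His proof of \eqref{eq:series} uses the Furstenberg--Kifer formula and a contraction of probability measures in the Wasserstein distance over the hyperbolic metric. The truncation is treated separately, through iterated contour integrals for the powers of $T$ and of its finite sections. The sequel \cite{A2}, on Markov products, follows the same plan.

In this paper we reprove the three main theorems of \cite{A} without these tools. The new step is to measure a sequence by its \textbf{Dirichlet norm} $(\sum_n n|u_n|^2)^{1/2}$. A single inequality (Proposition \ref{prop:key}) then shows both that $T$ is a strict contraction and that its late columns are exponentially small. So \eqref{eq:series} is an ordinary Neumann series, and the truncation error is read off from the resolvent identity. The change of basis is found by a first-order perturbation of the identity matrix. Apart from the existence of $\lambda$, we use only textbook analysis.

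Several ingredients are not ours. The statements, Lemmas \ref{lem:disk} and \ref{lem:comp}, the factorization \eqref{eq:factor}, and a variant of \eqref{eq:partial} are in \cite{A}; we prove them again. The change of variables in Proposition \ref{prop:key} is classical in the theory of composition operators on the Dirichlet space; see \cite{GM} for M\"obius symbols. The principle that mapping into a smaller domain makes truncation exponentially accurate is also the basis of \cite{BS}. Earlier, Bai \cite{Bai} attached to random positive $2\times2$ matrices an infinite matrix of trace class on a Hilbert space. We have not been able to consult that paper, and claim no priority for the use of a Hilbert norm in this problem. Heteroclinic connections come from Avila--Bochi--Yoccoz \cite{ABY}, and common invariant cones of $2\times2$ matrices were studied in \cite{RSS}.

\medskip

The rest of this section fixes notation and states the theorems. Section \ref{sec:basic} establishes the contraction estimate. Sections \ref{sec:one} and \ref{sec:two} deduce the series formula and the error bound. Section \ref{sec:three}, which is independent of them, treats non-negative matrices. Section \ref{sec:general} comments on the scope of the argument.

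\subsection{Preliminaries}

Write $A(j,k)$ for the entries of a matrix $A$, and set
\[
H=\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
F(A)=HAH^{-1}=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad
\psi(x)=H^{-1}\begin{pmatrix}x\\1\end{pmatrix}=\frac12\begin{pmatrix}1+x\\1-x\end{pmatrix}.
\]
Since $H^{-1}=\frac12H^\top$, we have $F(A^\top)=F(A)^\top$. To an invertible $A$ we attach the M\"obius maps
\[
f(x)=\frac{\alpha x+\beta}{\gamma x+\delta},\qquad g(x)=\frac{\alpha x+\gamma}{\beta x+\delta}.
\]
The map $g$ is denoted by $f^\top$ in \cite{A}. These maps describe the actions of $A$ and $A^\top$ on lines through the origin:
\begin{equation}\label{eq:action}
A\psi(x)=(\gamma x+\delta)\,\psi(f(x)),\qquad A^\top\psi(x)=(\beta x+\delta)\,\psi(g(x)).
\end{equation}
The second identity at $x=\pm1$ shows that $\delta\pm\beta$ are the row sums of $A$, and that $g(\pm1)$ are the numbers
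\[
\frac{A(j,1)-A(j,2)}{A(j,1)+A(j,2)}\qquad(j=1,2).
\]
For positive $A$ we therefore have $\delta>0$, $|f(0)|=|\beta|/\delta<1$ and $|g(\pm1)|<1$. A subscript $i$ indicates that these objects belong to $A_i$.

\subsection{Main results}

Sequences are complex and indexed by $n\ge0$. For $x,c\in\mathbb C$ with $|x|\le1$, let $v(x;c)$ be the sequence whose $0$-th term is $c$ and whose $n$-th term is $-(-x)^n/n$ for $n\geq1$. Let $V$ be the linear span of all these sequences. For a positive family, put
\[
\bv=\sum_{i\in I}w_i\,v\Big(f_i(0)\,;\,\frac12\log\frac{\det F(A_i)}{f_i'(0)}\Big).
\]
Let $T=(b_{k,n})_{k,n\ge0}$ be the matrix with $b_{k,0}=0$ for all $k$ and, for $k,n\ge1$,
\begin{align*}
b_{0,n}&=\sum_{i\in I}w_i\,g_i(0)^n,\\
b_{k,n}&=\sum_{i\in I}w_i\sum_{\ell=1}^{\min\{k,n\}}\binom n\ell\binom{k-1}{\ell-1}\,g_i(0)^{n-\ell}\big(-f_i(0)\big)^{k-\ell}f_i'(0)^\ell .
\end{align*}
It acts by $(Tu)_k=\sum_nb_{k,n}u_n$.

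\begin{theorem}[{\cite[Theorem 1.1]{A}}]\label{thm:one}
Suppose that every $A_i$ is invertible and positive. Then $T$ is a well-defined linear map from $V$ to $V$, and
\[
\lambda=\sum_{n=0}^\infty\big(T^n\bv\big)_0 .
\]
\end{theorem}

For the finite approximation, let $T_M=(b_{k,n})_{0\le k,n<M}$ and $\bv^{(M)}=(\bv_n)_{0\le n<M}$, and put
\[
\lambda_{N,M}=\sum_{n=0}^{N-1}\big(T_M^{\,n}\,\bv^{(M)}\big)_0,\qquad
r=\max_{i\in I}|g_i(\pm1)|,\qquad s=\max_{i\in I}|f_i(0)|.
\]
Here $0<r<1$ and $0\le s<1$. The next statement is \cite[Theorem 1.2]{A}, with a simpler error bound.

\begin{theorem}\label{thm:two}
In the setting of Theorem \ref{thm:one}, for all $N,M\ge1$,
\begin{equation}\label{eq:error}
|\lambda-\lambda_{N,M}|\le\frac{\sqrt{-\log(1-s^2)}}{(1-r)^3}\,\big(r^N+r^M\big).
\end{equation}
Consequently $|\lambda-\lambda_{N,M}|<\vep$ for some $N=M=O(\log(1/\vep))$, and $\lambda$ can be found to within $\vep$ in $O\big((\log(1/\vep))^3\big)$ arithmetic operations.
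\end{theorem}

For non-negative matrices we need two notions from \cite{A}. Let $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. The derivative of a map at a fixed point may be computed in any local coordinate.

\begin{definition}
For $1\le k\le\infty$, let $\mathcal F_k$ be the set of finite compositions of at least one and at most $k$ of the maps $f_i$. Let $\Attr_k$ be the set of points $x\in\widehat{\mathbb R}$ fixed by some $f\in\mathcal F_k$ with $|f'(x)|\le1$. Define $\Rep_k$ in the same way with $|f'(x)|\ge1$.

A \textbf{generalized heteroclinic connection of depth $k$} is a pair $x\in\Attr_k$, $h\in\mathcal F_k\cup\{\mathrm{id}\}$ with $h(x)\in\Rep_k$. An \textbf{invariant arc} is a set $J\subset\widehat{\mathbb R}$, homeomorphic to $[0,1]$, which every $f_i$ maps into its interior $\mathring J$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{A}}]\label{thm:three}
For a finite family $\{A_i\}_{i\in I}$ of invertible non-negative $2\times2$ matrices, the following conditions are equivalent.
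\begin{enumerate}
\item There is no generalized heteroclinic connection of depth $2$.
\item There is an invariant arc.
\item For some $P\in\mathrm{GL}_2(\mathbb R)$, all the matrices $PA_iP^{-1}$ are positive.
\end{enumerate}
\end{theorem}

Conjugation does not change $\lambda$. Under these conditions it can thus be computed by applying Theorems \ref{thm:one} and \ref{thm:two} to $\{PA_iP^{-1}\}_{i\in I}$.

\section{The Dirichlet norm, Definitions, and Basic Lemmas}\label{sec:basic}

In Sections \ref{sec:basic}--\ref{sec:two} the matrices $A_i$ are invertible and positive.

\subsection{Heuristic explanation}

It is observed in \cite[Subsection 2.1]{A} that the series formula would be easy if $T$ had norm less than one on $\ell^\infty$, and that this generally fails. The remedy is to change the norm. Read as an operator on power series, $T$ composes with the maps $g_i$, averages, and subtracts a constant. Each $g_i$ sends the unit disk injectively into the disk of radius $r$. We should therefore measure a function $u$ by the area of its image, counted with multiplicity. This area ignores constants, and it decreases when $u$ is restricted to a smaller disk. It also equals $\pi\sum n|u_n|^2$, so discarding Taylor coefficients cannot increase it.

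\subsection{Definitions and Basic Lemmas}

Let $\D$ be the open unit disk. We identify a bounded sequence $u$ with the holomorphic function $u(z)=\sum_nu_nz^n$ on $\D$. Thus $v(x;c)$ is the function $c+\log(1+xz)$. Since $f_i'(0)=\det F(A_i)/\delta_i^2$ and $f_i(0)=\beta_i/\delta_i$,
\begin{equation}\label{eq:v}
\bv(z)=\sum_{i\in I}w_i\log(\beta_iz+\delta_i).
\end{equation}

\begin{lemma}\label{lem:disk}
If $A$ is invertible and positive, then $|g(z)|\le\max|g(\pm1)|<1$ for $|z|\le1$. The same holds for $f$.
\end{lemma}

\begin{proof}
Put $t=\beta/\delta\in(-1,1)$. Then
\[
g(z)=\frac{g(1)+g(-1)}2+\frac{g(1)-g(-1)}2\cdot\frac{z+t}{1+tz},
\]
because after multiplication by $1+tz$ both sides are affine in $z$, and they agree at $z=\pm1$. The last fraction has modulus at most $1$, as $|1+tz|^2-|z+t|^2=(1-t^2)(1-|z|^2)$. Now use $|a+b|+|a-b|=2\max\{|a|,|b|\}$ for real $a,b$. For $f$, replace $A$ by $A^\top$.
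\end{proof}

\begin{lemma}\label{lem:comp}
If $u$ is a bounded sequence, then $Tu$ is a well-defined bounded sequence, and
\[
Tu=\sum_{i\in I}w_i\,u\circ g_i-u_0 .
\]
\end{lemma}

\begin{proof}
We have
\[
g_i(z)=g_i(0)+f_i'(0)\,\frac{z}{1+f_i(0)z},\qquad
\Big(\frac z{1+tz}\Big)^\ell=\sum_{k\ge\ell}\binom{k-1}{\ell-1}(-t)^{k-\ell}z^k\quad(\ell\ge1).
\]
By the binomial theorem, for $n\ge1$ the $n$-th column of $T$ is the Taylor sequence of $\sum_iw_ig_i^n$. Since $|g_i|\le r$ on $\D$, Cauchy's inequality gives $|b_{k,n}|\le r^n$, so $Tu$ is defined and bounded. For the same reason the series $\sum_{n\ge1}u_n\sum_iw_ig_i^n$ converges uniformly on $\D$, and its Taylor coefficients may be computed term by term.
\end{proof}

\begin{definition}
For a sequence $u$, put
\[
\dn u=\Big(\sum_{n\ge1}n|u_n|^2\Big)^{1/2},\qquad \sn u=\max\big\{(1-r)|u_0|,\ \dn u\big\}.
\]
Let $\mathcal B$ be the Banach space of sequences with $\sn u<\infty$. We also write $\sn\cdot$ for the operator norm on $\mathcal B$.
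\end{definition}

Elements of $\mathcal B$ are bounded sequences. From $|\bv_n|\le s^n/n$ for $n\geq 1$ we get
\begin{equation}\label{eq:vnorm}
\dn\bv^2\le-\log(1-s^2),
\end{equation}
so $\bv\in\mathcal B$. Integration in polar coordinates gives the area formula
\begin{equation}\label{eq:area}
\frac1\pi\iint_{|z|<\rho}|u'|^2=\sum_{n\ge1}n\rho^{2n}|u_n|^2\qquad(0<\rho\le1).
\end{equation}

\begin{proposition}\label{prop:key}
Let $m\ge1$, and let $u\in\mathcal B$ satisfy $u_n=0$ for $1\le n<m$. Then
\[
\sn{Tu}\le r^m\dn u .
\]
In particular, taking $m=1$, we have $\sn T\le r$.
\end{proposition}

\begin{proof}
The map $g_i$ is injective, has Jacobian $|g_i'|^2$, and sends $\D$ into $\{|z|\le r\}$. By \eqref{eq:area} and a change of variables,
\[
\dn{u\circ g_i}^2=\frac1\pi\iint_{g_i(\D)}|u'|^2\le\frac1\pi\iint_{|z|\le r}|u'|^2=\sum_{n\ge m}nr^{2n}|u_n|^2\le r^{2m}\dn u^2 .
\]
Lemma \ref{lem:comp} and the triangle inequality give $\dn{Tu}\le r^m\dn u$. For the $0$-th coordinate,
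\[
|(Tu)_0|\le\sum_{n\ge m}r^n|u_n|\le\frac{r^m}{1-r}\dn u. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We first check that $T(V)\subset V$. Let $|x|\le1$. By Lemma \ref{lem:comp}, $Tv(x;c)=\sum_iw_i\log(1+xg_i)$. Clearing denominators shows that
\begin{equation}\label{eq:factor}
1+xg_i(z)=\big(1+xg_i(0)\big)\,\frac{1+f_i(x)z}{1+f_i(0)z},
\end{equation}
and $|f_i(x)|<1$ by Lemma \ref{lem:disk}. Hence $\log(1+xg_i)=v(f_i(x);c_i)-v(f_i(0);0)$ for a constant $c_i$, and this lies in $V$.

By Proposition \ref{prop:key}, the series $\sum_nT^n\bv$ converges in $\mathcal B$ to $(\Id-T)^{-1}\bv$. It remains to identify its $0$-th coordinate. Let $B_0$ be the identity matrix, let $\|\cdot\|_1$ be the $\ell^1$-norm on $\mathbb R^2$, and put
\[
h_n(x)=\mathbb E\log\big\|B_n^\top\psi(x)\big\|_1\quad(-1<x<1),\qquad L_n=h_n(0).
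\]
Then $h_0=0$. By \eqref{eq:action}, $h_n$ is a finite average of functions $\log(\beta x+\delta)$ with $|\beta|<\delta$, so it is the restriction of an element of $V$. If $i_{n+1}=i$, then \eqref{eq:action} gives
\[
B_{n+1}^\top\psi(x)=B_n^\top A_i^\top\psi(x)=(\beta_ix+\delta_i)\,B_n^\top\psi(g_i(x)).
\]
Take norms, logarithms and expectations. By \eqref{eq:v} and Lemma \ref{lem:comp},
\[
h_{n+1}=\bv+\sum_{i\in I}w_i\,h_n\circ g_i=\bv+Th_n+L_n .
\]
Since $T$ annihilates constants, induction yields $\sum_{j<n}T^j\bv=h_n-L_{n-1}$ for $n\geq1$. Evaluating at $0$,
\begin{equation}\label{eq:partial}
\sum_{j=0}^{n-1}\big(T^j\bv\big)_0=L_n-L_{n-1}.
\end{equation}
Thus the increments $L_n-L_{n-1}$ converge to the sum of the series, and so do their averages $L_n/n$.

Finally, $L_n=\mathbb E\log\|B_n\|$ for the norm $\|B\|=\frac12\sum_{j,k}|B(j,k)|$. The number $\|B_n\|^{1/n}$ lies between the smallest and the largest row sum of the matrices $A_i$. Bounded convergence therefore gives $L_n/n\to\lambda$.
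\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\Pi$ be the projection that sets the coordinates of index $\ge M$ to zero, and put $Q=T\Pi$. Extended by zeros, $T_M^{\,n}\bv^{(M)}$ is $(\Pi T\Pi)^n\Pi\bv=\Pi Q^n\bv$. Theorem \ref{thm:one} then gives
\[
\lambda-\lambda_{N,M}=(R\bv)_0,\qquad\text{where}\quad R=(\Id-T)^{-1}-\sum_{n=0}^{N-1}Q^n .
\]
Neither $\Pi$ nor $\Id-\Pi$ increases $\dn\cdot$. Proposition \ref{prop:key}, with $m=1$ and with $m=M$, shows that
\[
\sn Q\le r,\qquad\sn{T-Q}=\sn{T(\Id-\Pi)}\le r^M .
\]
By the resolvent identity,
\[
R=(\Id-T)^{-1}(T-Q)(\Id-Q)^{-1}+Q^N(\Id-Q)^{-1},
\]
so $\sn R\le(r^M+r^N)/(1-r)^2$. Both $T$ and $Q$ annihilate constants, and hence so does $R$. Therefore
\[
(1-r)\,|(R\bv)_0|\le\sn{R(\bv-\bv_0)}\le\sn R\,\dn\bv ,
\]
and \eqref{eq:error} follows from \eqref{eq:vnorm}.

The right-hand side of \eqref{eq:error} is less than $\vep$ for some $N=M=O(\log(1/\vep))$. Once the binomial coefficients and powers are tabulated, each entry of $T_M$ costs $O(M)$ operations. Each of the $N-1$ matrix--vector products costs $O(M^2)$. The total is $O(M^3+NM^2)=O\big((\log(1/\vep))^3\big)$. Logarithms occur only in the additive term $\bv_0=\sum_iw_i\log\delta_i$. The power series of $\log\delta=2\operatorname{artanh}\frac{\delta-1}{\delta+1}$ gives each of them to within $\vep$ in $O(\log(1/\vep))$ operations.
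\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

We prove $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$. For the last implication we record the zero entries of the matrices in a directed graph with two vertices, to which the following lemma applies.

Consider a finite directed graph on $\{1,2\}$ with positive edge weights, in which loops and multiple edges are allowed. The weight of a path is the product of the weights of its edges. Call a vertex \emph{attracting} if it lies on a closed path of length $1$ or $2$ with weight $\le1$, and \emph{repelling} if it lies on such a path with weight $\ge1$.

\begin{lemma}\label{lem:graph}
Suppose that no vertex is both attracting and repelling, and that no edge goes from an attracting vertex to a repelling one. Then there are $t_1,t_2\in\mathbb R$ such that $t_k<mt_j$ for every edge $j\to k$ of weight $m$.
\end{lemma}

\begin{proof}
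The inequalities for the loops at $j$ hold if $j$ is not attracting and $t_j>0$. They also hold if $j$ is not repelling and $t_j<0$.

Suppose first that there are edges in both directions between $1$ and $2$. Let $m$ and $m'$ range over the weights of the edges $1\to2$ and $2\to1$, respectively. Since vertex $1$ is not both attracting and repelling, the products $mm'$ are all $>1$ or all $<1$. If they are $>1$, both vertices are repelling, hence not attracting, and we take
\[
(t_1,t_2)=(1,\theta)\quad\text{with}\quad\max(1/m')<\theta<\min m .
\]
If they are $<1$, both vertices are attracting, hence not repelling, and we take
\[
(t_1,t_2)=(-1,-\theta)\quad\text{with}\quad\max m<\theta<\min(1/m').
\]

Otherwise we may assume, by symmetry, that there is no edge $2\to1$. Let $t_1=-1$ if vertex $1$ is attracting, and $t_1=1$ if not. Let $t_2=1$ if vertex $2$ is repelling, and $t_2=-1$ if not. This settles the loops. If there is an edge $1\to2$, the second hypothesis says that $t_1>0$ or $t_2<0$. Multiplying that coordinate by a large positive constant gives $t_2<mt_1$ for all such edges.
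\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
$[(3)\Rightarrow(2)]$ Let $\phi$ be the M\"obius map of $F(P)$. By \eqref{eq:action} for the positive matrix $PA_iP^{-1}$, the map $\phi\circ f_i\circ\phi^{-1}$ sends $[-1,1]$ into $(-1,1)$. So $\phi^{-1}([-1,1])$ is an invariant arc.

\smallskip
$[(2)\Rightarrow(1)]$ Let $J$ be an invariant arc and $f\in\mathcal F_\infty$. Then $f$ maps $J$ into $\mathring J$, and $f^{-1}$ maps the closed arc $\widehat{\mathbb R}\setminus\mathring J$ into its interior $\widehat{\mathbb R}\setminus J$. By the intermediate value theorem, $f$ has a fixed point in $\mathring J$ and another outside $J$. Move them to $0$ and $\infty$ by a real M\"obius change of coordinate. Then $f(x)=\theta x$ and $J$ is a compact interval. Comparing lengths in $\theta J\subset\mathring J$ gives $|\theta|<1$. So these are the only fixed points, and the derivatives there are $\theta$ and $1/\theta$.

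It follows that $\Attr_\infty\subset J$ and $\Rep_\infty\cap J=\varnothing$. Since all compositions map $J$ into itself, there is no generalized heteroclinic connection of any depth.

\smallskip
$[(1)\Rightarrow(3)]$ Write $\bar1=2$ and $\bar2=1$. For every zero entry $A_i(\bar k,j)=0$, draw an edge $j\to k$ of weight
\[
m=\frac{A_i(\bar k,\bar j)}{A_i(k,j)} .
\]
The numerator and denominator are positive because $A_i$ is invertible and non-negative. Identify the vertices $1,2$ with the points $1,-1\in\widehat{\mathbb R}$, which $\psi$ sends to the standard basis vectors $e_1,e_2$. For an edge as above and small $\tau$,
\[
A_i(e_j+\tau e_{\bar j})\quad\text{is a multiple of}\quad e_k+\big(m\tau+O(\tau^2)\big)e_{\bar k}.
\]
Thus $f_i$ sends vertex $j$ to vertex $k$, with derivative $m$ in the local coordinates $\tau$. By the chain rule, attracting vertices lie in $\Attr_2$ and repelling vertices lie in $\Rep_2$. Condition (1), with $h=\mathrm{id}$ and with $h=f_i$, therefore gives the two hypotheses of Lemma \ref{lem:graph}.

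Take $t_1,t_2$ from that lemma, and put
\[
X=\begin{pmatrix}0&t_2\\t_1&0\end{pmatrix},\qquad P=(\Id+\eta X)^{-1}.
\]
As $\eta\to0$,
\[
PA_iP^{-1}=A_i+\eta\,(A_iX-XA_i)+O(\eta^2).
\]
The positive entries of $A_i$ stay positive for small $\eta$. At a zero entry $(\bar k,j)$, the coefficient of $\eta$ is
\[
t_jA_i(\bar k,\bar j)-t_kA_i(k,j)=A_i(k,j)\,(mt_j-t_k)>0 .
\]
Hence every $PA_iP^{-1}$ is positive when $\eta>0$ is small enough.
\end{proof}

The proof shows in addition that depth $2$ and depth $\infty$ give the same condition, and that $P$ can be taken arbitrarily close to the identity.

\begin{example}
In the family that \cite{A} associates with the middle-fifth Cantor set, the matrices with a zero entry are
$\left(\begin{smallmatrix}4&0\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\0&4\end{smallmatrix}\right)$.
The graph consists of one loop of weight $4$ at each vertex, so $t_1=t_2=1$ works.
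\end{example}

\section{Generalizations and Limitations}\label{sec:general}

The rate in \eqref{eq:error} is governed by the maps $g_i$, whereas the error bound in \cite[Section 4]{A} is stated in terms of the maps $f_i$. Either choice is allowed. Mark the data of the family $\{A_i^\top\}_{i\in I}$ with a tilde, and put $c_n=(-1)^{n-1}n$. Using $k\binom{k-1}{\ell-1}=\ell\binom k\ell$ and $f_i'(0)=g_i'(0)$, the definitions give
\[
b_{0,n}=c_n\widetilde\bv_n,\qquad b_{k,n}=\frac{c_n}{c_k}\,\widetilde b_{n,k},\qquad\bv_k=\frac{\widetilde b_{0,k}}{c_k}\qquad(k,n\ge1);
\]
compare the adjoint formula in \cite{GM}. For $j\ge1$, the term $(T_M^{\,j}\bv^{(M)})_0$ is the sum of the products $b_{0,n_1}b_{n_1,n_2}\cdots b_{n_{j-1},n_j}\bv_{n_j}$ over $1\le n_1,\ldots,n_j<M$. The factors $c_n$ cancel in each product, and $\bv_0=\widetilde\bv_0$. Hence $\lambda_{N,M}=\widetilde\lambda_{N,M}$, and in the limit $\lambda=\widetilde\lambda$. So \eqref{eq:error} also holds with $r=\max_i|f_i(\pm1)|$ and $s=\max_i|g_i(0)|$. This recovers the exponential rates of \cite{A} in both $N$ and $M$, with a coefficient of $r^M$ that does not grow with $N$.

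Proposition \ref{prop:key} rests on the conformal invariance of the Dirichlet integral in one complex variable. It gives no truncation estimate for matrices of size $3\times3$ or larger, and we do not address that question from \cite[Section 6]{A}.

\end{document}
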